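\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\al}{\alpha}
\newcommand{\ca}{\check{\alpha}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\mathrm k}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemt}[thm]{Lemma}
\newtheorem{prpt}[thm]{Proposition}
\theoremstyle{definition}
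\newtheorem{dfnt}[thm]{Definition}
\numberwithin{equation}{section}

\title[A short proof of the MRY presentation]{A short proof of the Moody-Rao-Yokonuma presentation for twisted toroidal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a diagram automorphism of an affine Kac-Moody algebra $\fg$. Chen, Jing, Kong and Tan realized the universal central extension of the associated twisted loop algebra as a fixed point algebra $\wh\fg[\mu]$, and gave it a Moody-Rao-Yokonuma presentation for non-transitive $\mu$. We give short proofs of both theorems, without classifying multiloop algebras and without computing the root system of $\wh\fg[\mu]$. The main point is that every $2$-cocycle on a twisted loop algebra of a perfect Lie algebra extends to the untwisted loop algebra by linear interpolation.
\end{abstract}
\maketitle

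\section{Introduction}

Let $\fg$ be the derived algebra of a Kac-Moody algebra of any affine type, and write $\bar\fg$ for $\fg$ modulo its center. For untwisted $\fg$, the universal central extension $\wh\fg$ of $\C[t_1^{\pm1}]\ot\bar\fg$ is a \emph{toroidal Lie algebra}. It has an explicit model, due to Kassel \cite{Ka}, and a presentation by generators and relations, due to Moody, Rao and Yokonuma \cite{MRY} and known as the MRY presentation.

A diagram automorphism $\mu$ of $\fg$ of order $N$ induces an automorphism $\bar\mu$ of $\bar\fg$, and hence a twisted loop algebra
\[
\CL(\bar\fg,\bar\mu)=\bigoplus_{n\in\Z}t_1^n\ot\{x\in\bar\fg\mid \bar\mu(x)=\xi^nx\},\qquad \xi=e^{2\pi\sqrt{-1}/N}.
\]
These algebras play a leading role in the classification of extended affine Lie algebras of nullity $2$ (\cite{ABP2}). Chen, Jing, Kong and Tan proved two theorems about them. The first says that the universal central extension of $\CL(\bar\fg,\bar\mu)$ is the subalgebra $\wh\fg[\mu]$ of $\wh\fg$ fixed by a lift of $\mu$ (\cite[Theorem 3.3]{CJKT1}). The second is an MRY presentation of $\wh\fg[\mu]$ for non-transitive $\mu$ (\cite[Theorem 3.6]{CJKT1}). Other presentations were then obtained by vertex algebra methods in \cite{CJKT2}. In this paper we reprove the two theorems of \cite{CJKT1} in full.

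The original proof of the first theorem reduces it to a theorem of Sun \cite{Su} on multiloop algebras. The reduction uses a case-by-case description of $\mu$, conjugacy theorems for automorphisms (\cite{KW,ABP1}), and the classification of multiloop algebras of nullity $2$ (\cite{ABP2,GP}). We replace all of this, including Sun's theorem, by one observation: for a $2$-cocycle $\omega$ on a twisted loop algebra of a perfect Lie algebra, $\omega(t^m\ot x,t^{s-m}\ot y)$ is a polynomial of degree at most one in $m$. It is defined only for $m$ in an arithmetic progression, but the polynomial makes sense for every $m$, and this extends $\omega$ to the untwisted loop algebra. The outcome, Theorem \ref{descent}, holds for every finite order automorphism of every perfect Lie algebra.

The construction of central extensions as fixed point algebras is due to Pianzola, Prelat and Sun \cite{PPS}, who asked when it is universal; see also \cite{NS}. Sun \cite{Su} proved universality for multiloop Lie tori, and an approach through derivations is indicated in \cite{NP}. A smooth analogue, for bundles of semisimple Lie algebras, was proved by a sheaf argument in \cite{JW}. The observation above combines two known ideas. One is the relation between cocycles on current algebras and invariant forms (\cite{Ka,NW}). The other is that scalars can be moved across an invariant form on a perfect algebra (see for example \cite{NPPS}).

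For the second theorem we keep the plan of \cite{MRY,CJKT1}, which is to show that the algebra defined by the presentation is a central extension. In \cite{CJKT1} this is done by finding all non-isotropic roots and their multiplicities in both algebras and comparing the answers, with a separate computation for the divisible roots. We apply the usual induction on height (\cite[Chapter 5]{K}, \cite[Section 5]{CJKT1}) directly to the kernel, and then nothing has to be computed. The only results we assume are the basic theory of affine Kac-Moody algebras, of $\fsl_2$-modules and of central extensions, and Kassel's theorem for untwisted toroidal Lie algebras.

Section 2 contains the preliminaries on $\fg$ and $\mu$. The two theorems are stated in Section 3 as Theorems \ref{main1} and \ref{main2}, and are proved in Sections 4 and 5 respectively.

Vector spaces and bilinear maps are over $\C$ unless otherwise stated. For a positive integer $M$ we write $\xi_M=e^{2\pi\sqrt{-1}/M}$ and $\Z_M=\Z/M\Z$. Statement numbers in \cite{CJKT1} refer to the arXiv version.

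\section{Affine Kac-Moody algebras and their diagram automorphisms}

\subsection{Affine Kac-Moody algebras}
The facts in this subsection are taken from \cite[Chapters 2 and 4--8]{K}. Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\fg$, of type $X_n^{(r)}$. We call $e_i^\pm,\al_i^\vee$ ($i\in I$) the Chevalley generators. They satisfy
\[
[\al_i^\vee,\al_j^\vee]=0,\qquad [\al_i^\vee,e_j^\pm]=\pm a_{ij}e_j^\pm,\qquad [e_i^+,e_j^-]=\delta_{ij}\al_i^\vee .
\]
The algebra $\fg$ is graded by $Q=\bigoplus_{i\in I}\Z\al_i$, with $\deg e_i^\pm=\pm\al_i$. Let $\Delta$ be the set of roots together with $0$, and let $\delta_2$ be the null root. All coordinates of $\delta_2$ in the basis $(\al_i)$ are positive integers. The \emph{height} of an element of $V=\R\ot_\Z Q$ is the sum of its coordinates.

Let $\dg$ be the simple Lie algebra of type $X_n$, with normalized invariant form $\la\cdot,\cdot\ra$ and a diagram automorphism $\dot\nu$ of order $r$. Let $\dg_{[m]}$ be the $\xi_r^m$-eigenspace of $\dot\nu$. The loop realization of $\fg$ is
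\begin{gather*}
\fg=\bigoplus_{m\in\Z}t_2^m\ot\dg_{[m]}\oplus\C\rk_2,\\
[t_2^m\ot x,t_2^n\ot y]=t_2^{m+n}\ot[x,y]+m\delta_{m+n,0}\la x,y\ra\rk_2,
\end{gather*}
where $\rk_2$ spans the center. If $x\in\dg_{[m]}$ has weight $\gamma$ under the Cartan subalgebra of $\dg_{[0]}$, then $t_2^m\ot x$ has degree $\gamma+m\delta_2$. In particular, $\Delta$ is finite modulo $\Z\delta_2$.

Setting $\la t_2^m\ot x,t_2^n\ot y\ra=\delta_{m+n,0}\la x,y\ra$ and $\la\rk_2,\fg\ra=0$ gives an invariant form on $\fg$. There are positive numbers $\ve_i$ such that
\[
\la e_i^+,e_j^-\ra=\delta_{ij}\ve_i,\qquad \la\al_i^\vee,\al_j^\vee\ra=a_{ij}\ve_j .
\]
The real bilinear form on $V$ given by $(\al_i,\al_j)=a_{ij}/\ve_i$ is symmetric and positive semidefinite, with radical $\R\delta_2$.

\subsection{Diagram automorphisms}
Fix a permutation $\mu$ of $I$ that preserves the Cartan matrix. Let $N$ be its order and put $\xi=\xi_N$. It acts on $\fg$ and on $V$ by permuting the indices of the Chevalley generators and of the simple roots. Since the Dynkin diagram is connected, the positive ratio $\ve_{\mu(i)}/\ve_i$ is independent of $i$. Its product over $I$ is $1$, so $\ve_{\mu(i)}=\ve_i$ and $\mu$ is an isometry of $V$.

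Let $\CO(i)$ be the orbit of $i$ under $\mu$, and put
\[
d_i=\frac{N}{|\CO(i)|},\qquad \pi=\frac1N\sum_{k\in\Z_N}\mu^k:V\to V,\qquad \ca_i=\pi(\al_i),\qquad \check Q=\pi(Q).
\]
Each $\ca_i$ has height $1$, and the distinct $\ca_i$, one for each orbit, form a basis of $\check Q$. Moreover $(\ca_i,\ca_j)=(\al_i,\ca_j)=(\ca_i,\al_j)$.

Suppose that $\mu$ is \emph{non-transitive}, meaning that it has more than one orbit on $I$. Then $\ca_i$ has a zero coordinate, so
\begin{equation}\label{noniso}
\ca_i\notin\R\delta_2\quad\text{and}\quad(\ca_i,\ca_i)>0 .
\end{equation}
We may therefore define $\check a_{ij}=2(\ca_i,\ca_j)/(\ca_i,\ca_i)$. We need only the following small part of the theory of folding (\cite{FSS}, \cite[Section 12]{ABP2}).

\begin{lemt}\label{fold}
Let $\mu$ be non-transitive and $i\in I$. The subdiagram on $\CO(i)$ is a disjoint union of diagrams of type $A_{s_i}$, for some $s_i\in\{1,2\}$. The number $\check a_{ij}$ equals $2$ if $j\in\CO(i)$, and is a non-positive integer otherwise.
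\end{lemt}
\begin{proof}
Put $b_{ij}=\sum_{p\in\CO(i)}a_{pj}=|\CO(i)|\,\ve_i\,(\ca_i,\ca_j)$. Every column of $(a_{pq})_{p,q\in\CO(i)}$ has sum $b_{ii}$, which is positive by \eqref{noniso} and hence equals $2$ or $1$. In the first case this matrix is diagonal, and $s_i=1$. In the second case each column has exactly one non-zero off-diagonal entry, equal to $-1$, and $s_i=2$. In both cases $\check a_{ij}=2b_{ij}/b_{ii}=s_ib_{ij}$, which gives the last assertion.
\end{proof}

\section{The Lie algebra $\wh\fg[\mu]$ and its presentation}

\subsection{The fixed point algebra}
Let $\CK$ be the vector space with generators $t_1^{m_1}t_2^{m_2}\rk_i$ ($m_1,m_2\in\Z$, $i=1,2$) and relations $\sum_{i=1}^2m_it_1^{m_1}t_2^{m_2}\rk_i=0$. Make
\[
\mathfrak t=\bigl(\C[t_1^{\pm1},t_2^{\pm1}]\ot\dg\bigr)\oplus\CK
\]
into a Lie algebra by letting $\CK$ be central and setting
\begin{equation}\label{tor}
\begin{split}
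&[t_1^{m_1}t_2^{m_2}\ot x,\ t_1^{n_1}t_2^{n_2}\ot y]\\
&\qquad=t_1^{m_1+n_1}t_2^{m_2+n_2}\ot[x,y]+\la x,y\ra\sum_{i=1}^2m_it_1^{m_1+n_1}t_2^{m_2+n_2}\rk_i .
\end{split}
\end{equation}
Kassel's theorem (\cite{Ka}, see also \cite{MRY}) states that $\mathfrak t$ is the universal central extension of $\C[t_1^{\pm1},t_2^{\pm1}]\ot\dg$.

Let $\wh\nu$ be the automorphism of $\mathfrak t$ that applies $\dot\nu$ to $\dg$ and substitutes $\xi_r^{-1}t_2$ for $t_2$ in both summands. Its fixed point algebra is
\[
\wh\fg=\bigoplus_{m,n\in\Z}t_1^mt_2^n\ot\dg_{[n]}\ \oplus\ \mathrm{span}\{t_1^mt_2^n\rk_i\mid m\in\Z,\ n\in r\Z,\ i=1,2\}.
\]
Dropping the second summand gives a central extension $\psi:\wh\fg\to\C[t_1^{\pm1}]\ot\bar\fg$.

We embed the vector space $\C[t_1^{\pm1}]\ot\fg$ in $\wh\fg$ by $t_1^m\ot(t_2^n\ot x)\mapsto t_1^mt_2^n\ot x$ and $t_1^m\ot\rk_2\mapsto t_1^m\rk_2$. Give $t_1^m\ot\fg_\al$ the degree $\al$, and $t_1^mt_2^n\rk_i$ the degree $n\delta_2$. Weight vectors of $\dg$ are orthogonal unless their weights are opposite, so this is a $Q$-grading of the Lie algebra $\wh\fg$. Its support is $\Delta$. If $x\in\fg_\al$, $y\in\fg_\beta$, and $\al+\beta$ is not a non-zero multiple of $\delta_2$, then
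\begin{equation}\label{bracket}
[t_1^m\ot x,t_1^n\ot y]=t_1^{m+n}\ot[x,y]+m\delta_{m+n,0}\la x,y\ra\rk_1 .
\end{equation}
Indeed, the last term of \eqref{tor} can then occur only for $m_2+n_2=0$, and $t_1^{s}\rk_1=0$ for $s\ne0$.

The first theorem is \cite[Lemma 3.2 and Theorem 3.3]{CJKT1}. Here $\mu$ may be transitive.

\begin{thm}\label{main1}
{\rm(a)} There is a unique automorphism $\wh\mu$ of $\wh\fg$ such that
\begin{equation}\label{hatmu}
\wh\mu(t_1^m\ot x)=\xi^{-m}t_1^m\ot\mu(x),\qquad \wh\mu(\rk_1)=\rk_1
\end{equation}
for all $m\in\Z$ and all Chevalley generators $x$. It satisfies $\wh\mu^N=1$.

{\rm(b)} Let $\wh\fg[\mu]$ be the fixed point algebra of $\wh\mu$. Then $\psi$ restricts to a universal central extension $\wh\fg[\mu]\to\CL(\bar\fg,\bar\mu)$.
\end{thm}

\subsection{Generators and relations}

\begin{dfnt}
For non-transitive $\mu$, let $\CM(\fg,\mu)$ be the Lie algebra with generators $h_{i,m}$, $x^\pm_{i,m}$, $c$ ($i\in I$, $m\in\Z$) and the following relations:
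\begin{align*}
&\text{(T0)}&&h_{\mu(i),m}=\xi^mh_{i,m},\qquad x^\pm_{\mu(i),m}=\xi^mx^\pm_{i,m},\\
&\text{(T1)}&&[c,h_{i,m}]=0=[c,x^\pm_{i,m}],\\
&\text{(T2)}&&[h_{i,m},h_{j,n}]=\sum_{k\in\Z_N}\xi^{km}\,mN\la\al_i^\vee,\al^\vee_{\mu^k(j)}\ra\,\delta_{m+n,0}\,c,\\
&\text{(T3)}&&[h_{i,m},x^\pm_{j,n}]=\pm\sum_{k\in\Z_N}\xi^{km}\,a_{i\mu^k(j)}\,x^\pm_{j,m+n},\\
&\text{(T4)}&&[x^+_{i,m},x^-_{j,n}]=\sum_{k\in\Z_N}\xi^{km}\,\delta_{i,\mu^k(j)}\bigl(h_{j,m+n}+mN\ve_i\,\delta_{m+n,0}\,c\bigr),\\
&\text{(T5)}&&(\ad x^\pm_{i,0})^{1-\check a_{ij}}(x^\pm_{j,m})=0\quad\text{if }\check a_{ij}\le0,\\
&\text{(T6)}&&[x^\pm_{i,m_1},\cdots,[x^\pm_{i,m_{s_i}},x^\pm_{i,m_{s_i+1}}]]=0 .
\end{align*}
\end{dfnt}

Since $\ve_i=\la\al_i^\vee,\al_i^\vee\ra/2$, this is \cite[Definition 3.5]{CJKT1}. The factor $m$ in (T2) is printed twice there, which is a misprint; compare relation (H) in \cite{CJKT2}.

For $x\in\fg$ and $m\in\Z$ put $x_{(m)}=\sum_{p\in\Z_N}\xi^{-pm}\mu^p(x)$. The second theorem is \cite[Theorem 3.6]{CJKT1}.

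\begin{thm}\label{main2}
If $\mu$ is non-transitive, then there is an isomorphism of Lie algebras $\CM(\fg,\mu)\to\wh\fg[\mu]$ given by
\begin{equation}\label{assign}
c\mapsto\rk_1,\qquad h_{i,m}\mapsto t_1^m\ot\al^\vee_{i(m)},\qquad x^\pm_{i,m}\mapsto t_1^m\ot e^\pm_{i(m)} .
\end{equation}
\end{thm}

\section{Proof of Theorem \ref{main1}}

\subsection{Central extensions and cocycles}
A \emph{cocycle} on a Lie algebra $L$ with values in a vector space $C$ is a skew-symmetric bilinear map $\omega:L\times L\to C$ such that
\begin{equation}\label{cocycle}
\omega([x,y],w)=\omega(x,[y,w])-\omega(y,[x,w]).
\end{equation}
It defines a central extension $L\oplus_\omega C$ of $L$, and every central extension has this form. We use the following standard facts (see \cite[Section 7.9]{W}).
\begin{enumerate}
\item[(U1)] A central extension $E\to L$ is universal if and only if $E$ is perfect and admits a homomorphism over $L$ to every central extension of $L$.
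\item[(U2)] If $E\to L$ is universal, then every automorphism of $L$ lifts uniquely to $E$, and every central extension of $E$ splits.
\item[(U3)] If $E\to L$ is a central extension with $E$ perfect, and a subalgebra $H\subset E$ maps onto $L$, then $H=E$. (Indeed, $E=[E,E]=[H,H]$.)
\end{enumerate}

\begin{lemt}\label{linear}
Let $L$ be a perfect Lie algebra over the ring $\C[z^{\pm1}]$, and let $\omega$ be a $\C$-bilinear cocycle on $L$. For all $u,v\in L$, the function $k\mapsto\omega(z^ku,z^{-k}v)$ on $\Z$ is a polynomial of degree at most one.
\end{lemt}
\begin{proof}
Put $B(u,v)=\omega(zu,v)-\omega(u,zv)$. Write \eqref{cocycle} for $(zx,y,w)$ and for $(x,y,zw)$, and subtract. The last terms cancel, leaving $B([x,y],w)=B(x,[y,w])$. Hence
\[
B(z[x,y],w)=B(x,[zy,w])=B(x,[y,zw])=B([x,y],zw).
\]
As $L$ is perfect, $B(zu,w)=B(u,zw)$ for all $u,w\in L$. Therefore the difference
\[
\omega(z^{k+1}u,z^{-k-1}v)-\omega(z^ku,z^{-k}v)=B(z^ku,z^{-k-1}v)=B(u,z^{-1}v)
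\]
does not depend on $k$.
\end{proof}

\subsection{Loop algebras of perfect Lie algebras}
Let $\fk$ be a perfect Lie algebra, and let $\sigma$ be an automorphism of $\fk$ with $\sigma^M=1$. Write $\fk_{(a)}$ for the $\xi_M^a$-eigenspace of $\sigma$. Put $L=\C[t^{\pm1}]\ot\fk$, and abbreviate $t^m\ot x$ to $t^mx$. The automorphism $\wt\sigma:t^mx\mapsto\xi_M^{-m}t^m\sigma(x)$ of $L$ has the fixed point algebra
\[
L_\sigma=\bigoplus_{m\in\Z}t^m\fk_{(m)} .
\]
Both $L$ and $L_\sigma$ are perfect, because $\fk_{(m)}=\sum_a[\fk_{(a)},\fk_{(m-a)}]$. Thus Lemma \ref{linear} applies to $L$ with $z=t$, and to $L_\sigma$ with $z=t^M$.

\begin{thm}\label{descent}
Let $E\to L$ be a universal central extension, and let $\wh\sigma$ be the lift of $\wt\sigma$ to $E$. Then the fixed point algebra $E^{\wh\sigma}$ is a universal central extension of $L_\sigma$.
\end{thm}
\begin{proof}
By the uniqueness of lifts, $\wh\sigma^M=1$. Averaging over $\wh\sigma$ shows that $E^{\wh\sigma}\to L_\sigma$ is onto, so it is a central extension. We check the two conditions in (U1). Throughout, $x\in\fk_{(a)}$, $y\in\fk_{(b)}$ and $s\in\Z$, and congruences are modulo $M$.

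We first show that $E^{\wh\sigma}$ is perfect. For $u,v\in L$ let $\{u,v\}\in E$ be the bracket of any lifts of $u$ and $v$. By the Jacobi identity, this is a cocycle on $L$ with values in the vector space $E$. Since $E$ is perfect, it is spanned by the elements
\[
f(m)=\{t^mx,\ t^{s-m}y\},
\]
as $x,y,s,m$ vary. The automorphism $\wh\sigma$ multiplies $f(m)$ by $\xi_M^{a+b-s}$, so the elements with $s\equiv a+b$ span $E^{\wh\sigma}$. Take such an element. By Lemma \ref{linear}, $f(m)$ is a linear combination of $f(a)$ and $f(a+M)$. In these two brackets both arguments lie in $L_\sigma$, and so have lifts in $E^{\wh\sigma}$. Hence $f(m)\in[E^{\wh\sigma},E^{\wh\sigma}]$.

Next let $\omega$ be a cocycle on $L_\sigma$ with values in $C$. We extend it to $L$. If $s\equiv a+b$, then $\omega(t^mx,t^{s-m}y)$ is defined for $m\in a+M\Z$, and by Lemma \ref{linear} it is given there by a unique polynomial in $m$ of degree at most one. For every $m\in\Z$, let
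\[
\wt\omega(t^mx,\ t^{s-m}y)
\]
be the value of this polynomial at $m$. If $s\not\equiv a+b$, let it be $0$. The polynomial depends bilinearly on $(x,y)$, so we obtain a bilinear map $\wt\omega:L\times L\to C$ that extends $\omega$.

To see that $\wt\omega$ is a cocycle, fix $x,y,s$ and $w\in\fk_{(d)}$, and consider
\begin{gather*}
\wt\omega(t^mx,t^{s-m}y)+\wt\omega(t^{s-m}y,t^mx),\\
\wt\omega(t^{m+n}[x,y],t^{s-m-n}w)-\wt\omega(t^mx,t^{s-m}[y,w])+\wt\omega(t^ny,t^{s-n}[x,w]).
\end{gather*}
In every term the two exponents add up to $s$. So the first expression is a polynomial in $m$, and the second is a polynomial in $(m,n)$. The first is zero by definition unless $s\equiv a+b$, and in that case it vanishes on $a+M\Z$, because $\omega$ is skew-symmetric. The second is zero by definition unless $s\equiv a+b+d$, and in that case it vanishes on $(a,b)+M\Z^2$, because $\omega$ satisfies \eqref{cocycle}. Hence both vanish identically.

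The universal property of $E$ now gives a homomorphism $E\to L\oplus_{\wt\omega}C$ over $L$. It maps $E^{\wh\sigma}$ into the preimage of $L_\sigma$, which is $L_\sigma\oplus_\omega C$. This is the second condition in (U1).
\end{proof}

For $\fk=\bar\fg$ this also recovers \cite[Theorem 4.4]{CJKT1}, and removes its hypothesis that the automorphism be of the first kind.

\subsection{Completion of the proof}
We apply Theorem \ref{descent} twice. First take $\fk=\C[t_1^{\pm1}]\ot\dg$, $\sigma=1\ot\dot\nu$, $M=r$ and $t=t_2$. By Kassel's theorem we may take $E=\mathfrak t$, and then $\wh\sigma=\wh\nu$. Thus $\psi:\wh\fg\to\C[t_1^{\pm1}]\ot\bar\fg$ is a universal central extension.

Now take $\fk=\bar\fg$, $\sigma=\bar\mu$, $M=N$, $t=t_1$ and $E=\wh\fg$, and let $\wh\mu$ be the lift $\wh\sigma$. Then $\wh\mu^N=1$, and the fixed point algebra of $\wh\mu$ is a universal central extension of $\CL(\bar\fg,\bar\mu)$. It remains to see that $\wh\mu$ is characterized by \eqref{hatmu}. By construction, \eqref{hatmu} holds modulo the center. By \eqref{bracket},
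\begin{gather*}
t_1^m\ot e_i^\pm=\pm\tfrac12[1\ot\al_i^\vee,\ t_1^m\ot e_i^\pm],\qquad
t_1^m\ot\al_i^\vee=[1\ot e_i^+,\ t_1^m\ot e_i^-],\\
\ve_i\rk_1=[t_1\ot e_i^+,\ t_1^{-1}\ot e_i^-]-[1\ot e_i^+,\ 1\ot e_i^-].
\end{gather*}
Apply $\wh\mu$ to these identities. Central terms do not affect a bracket, and $\ve_{\mu(i)}=\ve_i$, so \eqref{hatmu} holds exactly. Finally, the elements $t_1^m\ot e_i^\pm$ generate $\wh\fg$ by (U3), which gives the uniqueness in (a). This proves Theorem \ref{main1}.\qed

\section{Proof of Theorem \ref{main2}}

From now on $\mu$ is non-transitive, and $\CM=\CM(\fg,\mu)$.

\subsection{A surjection onto $\wh\fg[\mu]$}
Let $\wt\CM$ be the Lie algebra with the same generators as $\CM$ and only the relations (T0)--(T4). Both algebras are $\check Q$-graded, with $\deg x^\pm_{i,m}=\pm\ca_i$ and $\deg h_{i,m}=\deg c=0$. We also grade $\wh\fg$ by $\check Q$, by applying $\pi$ to its $Q$-degrees.

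\begin{lemt}\label{basic}
The algebra $\wt\CM$, and hence its quotient $\CM$, has the following properties.
\begin{enumerate}
\item[(a)] It is perfect, and is generated by the elements $x^\pm_{i,m}$.
\item[(b)] For each $i\in I$, the operators $\ad x^+_{i,0}$ and $\ad x^-_{i,0}$ are, up to non-zero factors, the raising and lowering operators of an $\fsl_2$-action in which elements of degree $\al$ have weight $2(\ca_i,\al)/(\ca_i,\ca_i)$.
\item[(c)] Every degree that occurs lies in $\pm\sum_{i\in I}\Z_{\ge0}\ca_i$. The component of degree $\pm\ca_i$ is spanned by the $x^\pm_{i,m}$ with $m\in d_i\Z$.
\end{enumerate}
\end{lemt}
\begin{proof}
Parts (a) and (b) follow from \eqref{noniso} and these special cases of (T3) and (T4):
\begin{gather*}
[h_{i,0},x^\pm_{j,m}]=\pm N\ve_i(\ca_i,\ca_j)\,x^\pm_{j,m},\\
[x^+_{i,0},x^-_{i,m}]=d_ih_{i,m},\qquad [x^+_{i,N},x^-_{i,-N}]=d_i(h_{i,0}+N^2\ve_i\,c).
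\end{gather*}

For (c), let $\CN^\pm$ be the subalgebra generated by the $x^\pm_{i,m}$, and let $\CH$ be the span of $c$ and the $h_{i,m}$. Then $[\CH,\CN^\pm]\subset\CN^\pm$ by (T1) and (T3). By (T4) and induction on the length of a bracket, $[x^\mp_{i,m},\CN^\pm]\subset\CH+\CN^\pm$. So $\CN^-+\CH+\CN^+$ is stable under all $\ad x^\pm_{i,m}$, and by (a) it is the whole algebra. This gives the first assertion. Together with (T0), it also shows that the $x^\pm_{i,m}$ ($m\in\Z$) span the component of degree $\pm\ca_i$. Finally, (T0) gives $x^\pm_{i,m}=\xi^{m|\CO(i)|}x^\pm_{i,m}$, so $x^\pm_{i,m}=0$ unless $m\in d_i\Z$.
\end{proof}

\begin{lemt}\label{onto}
The assignment \eqref{assign} defines a surjective homomorphism $\phi:\CM\to\wh\fg[\mu]$. Its kernel is $\check Q$-graded and has no non-zero component of height $\pm1$.
\end{lemt}
\begin{proof}
Put $S=\sum_{p\in\Z_N}\wh\mu^p$. For a Chevalley generator $x$ we have $t_1^m\ot x_{(m)}=S(t_1^m\ot x)\in\wh\fg[\mu]$. Relations (T0) and (T1) clearly hold for the elements in \eqref{assign}. Let $x,y$ be Chevalley generators whose degrees add up to an element of height $0$ or $\pm1$. As $\delta_2$ has height at least $2$, formula \eqref{bracket} applies to $\mu^{-k}(x)$ and $y$. The identity $[Su,Sv]=\sum_kS[\wh\mu^{-k}u,v]$ therefore gives
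\begin{align*}
&[t_1^m\ot x_{(m)},\ t_1^n\ot y_{(n)}]\\
&\qquad=\sum_{k\in\Z_N}\xi^{km}\Bigl(t_1^{m+n}\ot[\mu^{-k}(x),y]_{(m+n)}+mN\delta_{m+n,0}\la x,\mu^k(y)\ra\rk_1\Bigr).
\end{align*}
These are the relations (T2)--(T4). So \eqref{assign} defines a homomorphism $\wt\CM\to\wh\fg[\mu]\subset\wh\fg$, and it preserves $\check Q$-degrees. Write $X^\pm_{i,m}$ for the image of $x^\pm_{i,m}$.

For (T5), let $\check a_{ij}\le0$, so that $j\notin\CO(i)$. Under the $\fsl_2$-action of Lemma \ref{basic}(b) on the image, $X^+_{j,m}$ has weight $\check a_{ij}$, and it is killed by $\ad X^-_{i,0}$ by (T4). The element $(\ad X^+_{i,0})^k(X^+_{j,m})$ has degree $\ca_j+k\ca_i$. It vanishes for large $k$, because $\pi(\Delta)$ is finite modulo $\R\delta_2$ and $\ca_i\notin\R\delta_2$. Thus $X^+_{j,m}$ is either zero or a lowest weight vector of an $\fsl_2$-module of dimension $1-\check a_{ij}$. This proves (T5) with the upper sign, and the other sign is symmetric.

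For (T6), Lemma \ref{fold} shows that the roots of $\fg$ supported on $\CO(i)$ are those of a direct sum of copies of $\fsl_{s_i+1}$. Their heights are at most $s_i$ in absolute value. Every $Q$-degree in the image of the bracket (T6) is supported on $\CO(i)$ and has height $\pm(s_i+1)$, so this image is zero. Hence $\phi$ is well defined, and its kernel is graded.

For $x\in\fg$ we have $\mu(x_{(m)})=\xi^mx_{(m)}$ and $Nx=\sum_{m\in\Z_N}x_{(m)}$. So the $\xi^n$-eigenspace of $\mu$ in $\fg$ is spanned by iterated brackets of elements $e^\pm_{i(m)}$ whose indices $m$ add up to $n$ modulo $N$. After changing one index by a multiple of $N$, we may assume that they add up to $n$. Hence $\psi\circ\phi$ maps onto $\CL(\bar\fg,\bar\mu)$, and $\phi$ is surjective by Theorem \ref{main1} and (U3).

Finally, for $m\in d_i\Z$ the coefficient of $e_i^\pm$ in $e^\pm_{i(m)}$ is $d_i\neq0$. So for fixed $i$ the elements $X^\pm_{i,m}$ ($m\in d_i\Z$) are linearly independent. By Lemma \ref{basic}(c), $\phi$ is injective on each component of height $\pm1$.
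\end{proof}

\subsection{The kernel}

\begin{prpt}\label{central}
The kernel $K$ of $\phi$ is central in $\CM$.
\end{prpt}
\begin{proof}
Each $x^+_{j,m}$ is killed by a power of $\ad x^+_{i,0}$. This follows from (T5) if $j\notin\CO(i)$, and from (T0) and (T6) if $j\in\CO(i)$. The same then holds for $x^-_{j,m}$, since $(\ad x^+_{i,0})^2(x^-_{j,m})\in\C x^+_{i,m}$ by (T4) and (T3). These elements generate $\CM$, so the derivation $\ad x^+_{i,0}$ is locally nilpotent. By symmetry, so is $\ad x^-_{i,0}$. Hence $\CM$ is a sum of finite dimensional modules for each of the $\fsl_2$-actions in Lemma \ref{basic}(b).

We claim that $K_\al=0$ whenever $(\al,\al)>0$. We treat the degrees $\al\in\sum_i\Z_{\ge0}\ca_i$; for their negatives, exchange $x^+$ and $x^-$. Suppose that $\al$ is a counterexample of least height, and let $0\ne v\in K_\al$. Since $(\al,\al)>0$, there is an $i$ for which
\[
n=2(\ca_i,\al)/(\ca_i,\ca_i)>0 .
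\]
By $\fsl_2$-theory, $n$ is an integer and the elements
\[
v,\quad(\ad x^-_{i,0})(v),\quad\dots,\quad(\ad x^-_{i,0})^n(v)
\]
of $K$ are all non-zero. Their heights decrease in steps of one, and by Lemma \ref{onto} none of them equals $1$. So the last degree $\al-n\ca_i$ still has positive height, and it lies in $\sum_j\Z_{\ge0}\ca_j$ by Lemma \ref{basic}(c). It is the reflection of $\al$ in $\ca_i$, and so has the same norm as $\al$. This contradicts the choice of $\al$ and proves the claim.

Thus all degrees of $K$ lie in $\R\delta_2$. If $\al$ is one of them, then $\al\pm\ca_i\notin\R\delta_2$ by \eqref{noniso}, and so
\[
[x^\pm_{i,m},K_\al]\subset K_{\al\pm\ca_i}=0 .
\]
As the $x^\pm_{i,m}$ generate $\CM$, the ideal $K$ is central.
\end{proof}

By Lemma \ref{onto} and Proposition \ref{central}, $\phi:\CM\to\wh\fg[\mu]$ is a central extension. By Theorem \ref{main1} and (U2), it has a section that is a homomorphism of Lie algebras. Since $\CM$ is perfect, this section is surjective by (U3). Hence $\phi$ is an isomorphism, and Theorem \ref{main2} is proved.\qed

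\end{document}
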